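# A Constant-Factor Approximation for Stochastic k-Server in Every Metric Space

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the stochastic $k$-server problem, requests are drawn independently from known, time-varying distributions, and the goal is to approximate the best online policy in polynomial time. Dehghani et al. (2017) gave an $O(\log n)$-approximation on $n$-point metrics, and whether a constant factor is possible has remained open. We give a deterministic constant-factor approximation on every metric. We also obtain the first constant-factor approximation for multistage $k$-median with an arbitrary number of stages and arbitrary weights. Both results follow from a rounding theorem for fractional server trajectories. Its proof uses one-hole components, like those of Chawla and Christou for caching, and a new inequality on close encounters among moving points.

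## 1. Introduction

Let $(X,d)$ be a metric space with $n$ points and $k$ servers. We are given distributions $P_1,\dots,P_T$ on $X$. At time $t$ a request $r_t\sim P_t$ is drawn independently, and a server must move to it. The cost is the total distance travelled. Let $\mathrm{OPT}$ be the least expected cost of an online policy with unlimited computing power. The initial configuration may be prescribed or free. When it is free, the case $T=1$ is already the APX-hard $k$-median problem.

### Previous results

- Dehghani, Ehsani, Hajiaghayi, Liaghat and Seddighin [2] gave a 3-approximation on lines and circles and an $O(\log n)$-approximation on general metrics. The latter is still the bound quoted in December 2026 [5]. Constant factors are known when all $P_t$ are equal, through a reduction to $k$-median [4].
- Deng, Li and Rabani [3] studied the closely related multistage $k$-median problem. They obtained a constant factor for two stages. For more stages their factor grows linearly with the price of movement. They state constant-factor approximation of stochastic $k$-server as an open problem. On the line, multistage $k$-median is solvable exactly [7].
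- OpenAI has announced an $O(\log^2k)$-competitive $k$-server algorithm, which Coester, Huang and Mitzenmacher [6] extend to multistage $k$-median. Comparison with the hindsight optimum cannot give a constant, since it loses $\Omega(\log k)$ even for uniform independent requests [9].

### New results

Throughout, $O(\cdot)$ hides only absolute constants. "Polynomial" means polynomial in $k$ and the size of the rational input.

**Theorem 1.** Stochastic $k$-server has a deterministic polynomial-time $O(1)$-approximation on every finite metric, with no additive term.

More generally, suppose the requests are dependent, with known marginals $P_t$, and that for some $\kappa\ge1$ and integer $\lambda\ge1$,
$$\Pr[r_t=v\mid r_1,\dots,r_{t-\lambda}]\ge P_t(v)/\kappa\quad\text{for all }t,v.$$
Then the same algorithm is an $O(\kappa\lambda)$-approximation.

For example, a stationary Markov chain with transition matrix $Q$, stationary law $\pi$ and $Q^\lambda(u,v)\ge\pi(v)/2$ for all $u,v$ gets ratio $O(\lambda)$. For bounded $\lambda$, this answers a special case of the question about Markov requests posed in [8].

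A *fractional configuration* is a measure $y$ on $X$ of total mass $k$. A *configuration* is an integral one. For a signed measure $\mu$ of total mass zero, $\|\mu\|$ is the least cost of transporting $\mu^-$ to $\mu^+$. This is a norm. The movement of a trajectory $y=(y_0,\dots,y_T)$ is
$$\operatorname{mov}(y)=\sum_{t=1}^T\|y_t-y_{t-1}\|.$$

**Theorem 2.** Given $F\subseteq X$, weights $\omega_t(v)\ge0$ and $\gamma\ge0$, consider minimizing
$$\gamma\operatorname{mov}(A)+\sum_{t,v}\omega_t(v)\,d(v,A_t)$$
over configurations $A_0,\dots,A_T$ supported on $F$. This multistage $k$-median problem has a deterministic polynomial-time $O(1)$-approximation, with $A_0$ prescribed or free.

Write $B(v,\rho)$ for the closed ball. The least cost of gathering one unit of $y$ at $v$ is
$$c(v,y)=\int_0^\infty\bigl(1-y(B(v,\rho))\bigr)^+\,d\rho .$$
It is convex in $y$, is 1-Lipschitz in $v$, and equals $d(v,A)$ for a configuration $A$. For every $\rho\ge0$,
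$$c(v,y)\ge\rho\,\bigl(1-y(B(v,\rho))\bigr)^+.\tag{1}$$

**Theorem 3 (rounding).** There is an absolute constant $C$ with the following property. Given any fractional trajectory $y$, one can compute in deterministic polynomial time an explicit distribution over integral trajectories $A$ such that
$$\mathbb E\operatorname{mov}(A)\le C\operatorname{mov}(y),\qquad \mathbb E\,d(v,A_t)\le C\,c(v,y_t)\quad\text{for all }v,t.$$
If $y_0$ is integral, one can ensure $A_0=y_0$.

### Approach and credit

Chawla and Christou [1] treat stochastic weighted caching in three steps. They impose the covering constraint only in expectation. They use the solution of this ex-ante relaxation to carve out components with one *hole* (uncovered page) each. They then run a simple rule in each component, such as swapping the hole between two pages.

Our proof has a similar outline, but uses none of their theorems. Our relaxation is the linear program of [2]. Our components, called *guards*, consist of two sites of which at most one can be empty, and the hole is swapped between them. Pairing sites also appears in static $k$-median rounding [10, 11], and flow rounding appears in [3].

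The new difficulty is that the components must be rebuilt as the fractional solution moves. One piece of moving mass can disturb components at many distance scales at once, so charging each scale separately does not give a constant. Section 3 proves the inequality that removes this loss.

## 2. Theorem 3 implies Theorems 1 and 2

*Proof of Theorem 1.* Minimize
$$\operatorname{mov}(y)+2\sum_{t=1}^T\sum_vP_t(v)\,c(v,y_t)\tag{2}$$
over fractional trajectories, fixing $y_0$ if it is prescribed. This is a linear program of polynomial size.

Let $S_t$ be the configuration of an optimal policy when it has just served $r_t$, and let $S_t$ be its initial configuration for $t\le0$. Put $y_t=\mathbb E S_{t-\lambda}$. By convexity, $\operatorname{mov}(y)\le\mathrm{OPT}$. Since $S_{t-\lambda}$ depends only on $r_1,\dots,r_{t-\lambda}$ and the policy's coins,
$$\sum_vP_t(v)\,c(v,y_t)\le\sum_vP_t(v)\,\mathbb E\,d(v,S_{t-\lambda})\le\kappa\,\mathbb E\,d(r_t,S_{t-\lambda})\le\kappa\,\mathbb E\|S_t-S_{t-\lambda}\|.$$
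Summing over $t$ shows that the optimum of (2) is at most $(1+2\kappa\lambda)\mathrm{OPT}$.

Round an optimal solution by Theorem 3, and choose the trajectory $A$ in the support that minimizes (2). At time $t$, move to $A_t$, send the nearest server to $r_t$, and return it. The expected cost is the value of (2) at $A$, which is at most $C(1+2\kappa\lambda)\mathrm{OPT}$. Independent requests have $\kappa=\lambda=1$. ∎

*Proof of Theorem 2.* Solve the fractional relaxation and apply Theorem 3 in the metric $F$. For $v\in X$, let $v'$ be a nearest point of $F$. Then $d(v,v')\le c(v,y_t)$, so $c(v',y_t)\le2c(v,y_t)$. Hence $\mathbb E\,d(v,A_t)\le(2C+1)c(v,y_t)$. Output the best trajectory in the support. ∎

## 3. The encounter inequality

Consider finitely many labelled points with positions $x_i(0),\dots,x_i(T)$ in $X$. Let $L$ be the total distance they travel, and let
$$\nu_i(t)=\min_{j\ne i}d(x_i(t),x_j(t)).$$
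An *encounter of $i$ at scale $r$* is a time interval $(t,t']$ with $\nu_i(t)\ge32r$ and $\nu_i(t')\le r$. Scales are integer powers of two, with exponents of either sign.

**Lemma 4.** Take any family of encounters in which those with the same label and the same scale are disjoint. The sum of their scales is at most $14L$.

*Proof.* We may assume the family is finite. Embed $X$ isometrically in $\ell_\infty^n$. Subdivide time, interpolating linearly, so that in each step every point moves at most one tenth of the smallest scale. Shrink each encounter to an inclusion-minimal one. Then
$$0.8r<\nu_i(\tau)<32r\qquad\text{for }\tau\in(t,t'].\tag{3}$$

First consider the encounters during which $i$ travels at least $r$. By (3), any one step of $i$ lies in encounters of $i$ at no more than six scales. These encounters therefore contribute at most $6L$.

Call the remaining encounters *stationary*. During a stationary encounter $e$, the point $i$ stays within $r$ of $a_e=x_i(t)$. Let $n_r$ be the number of stationary encounters at scale $r$.

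A *$\delta$-drawing* consists of two choices for the vertices $(i,\tau)$:

- a position $p(i,\tau)\in\ell_\infty^n$ within $\delta$ of the true position $x_i(\tau)$;
- for $\tau\ge1$, a parent among the vertices of time $\tau-1$.

This gives a forest rooted at time 0. The length of an edge is the distance between the drawn positions of its ends. Let $\Lambda(\delta)$ be the least total length of a $\delta$-drawing. The function $\Lambda$ is nonincreasing and takes values in $[0,L]$. We will prove
$$r\,n_r\le\Lambda(r/16)-\Lambda(16r).\tag{4}$$
Summed over powers of two, the right side splits into eight telescoping sums. This gives $\sum_r rn_r\le8L$ and proves the lemma.

Fix $r$ and an optimal $(r/16)$-drawing $p$. Each vertex is drawn within $0.1r$ of its true position. Each edge has length at most $0.3r$, because $(i,\tau-1)$ is an available parent of $(i,\tau)$.

**Step 1: trim the forest.** The *height* of a vertex is the greatest length of a path from it to a descendant. The *trunk* consists of the roots and all vertices of height at least $r$. It is closed under taking ancestors. A *fork* is a vertex with at least two children in the trunk.

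Let $w^*$ be the nearest trunk ancestor of $w$, possibly $w$ itself. The path from $w^*$ to $w$ has length at most $1.3r$. Redraw each $w$ at $p'(w)=p(w^*)$. Every vertex is now within $1.4r$ of its true position. Trunk edges keep their lengths, and all other edges get length zero.

In a tree that contains a fork, the trunk has more leaves than forks. Below each of those leaves, a separate path of length at least $r$ has collapsed. So this step saves at least $r$ per fork.

**Step 2: find a trunk path for each encounter.** Let $e=(t,t']$ be a stationary encounter of $i$ at scale $r$. Choose $j\ne i$ within $r$ of $i$ at time $t'$. Follow the ancestors of $(j,t')$ back to time $t$.

No vertex of this chain has label $i$. Otherwise some $(j',\tau)$ with $j'\ne i$ and $\tau\in(t,t']$ would have parent $(i,\tau-1)$. That would give
$$\nu_i(\tau)\le(0.1+0.3+0.1+0.1)r,$$
contradicting (3). Hence $p$ draws the time-$t$ vertex of the chain at least $31.9r$ from $a_e$. It draws $(j,t')$ within $2.1r$ of $a_e$, and $(j,t')^*$ within $3.4r$.

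Let $Q_e=(q_0,\dots,q_\ell)$ be the shortest piece of the chain that ends at $q_\ell=(j,t')^*$ and has length at least $8r$. It lies in the trunk and has length at most $8.3r$. Its vertices are thus drawn within $11.7r$ of $a_e$, and their times lie in $(t,t']$.

The paths $Q_e$ are vertex-disjoint. Indeed, suppose $e$ and $f$ overlap in time, and $f$ starts no earlier than $e$. They have different labels. When $f$ starts, its point is at least $32r$ from the point of $e$. So $d(a_e,a_f)\ge31r>2\cdot11.7r$.

Step 1 has therefore saved $r$ for every $e$ whose path contains a fork. Call the other stationary encounters at scale $r$ *bare*.

**Step 3: shortcut half of the bare paths.** For a bare encounter $e$ of $i$, define
$$U_e=\{w:\ w^*\in\{q_1,\dots,q_{\ell-1}\}\},\qquad s_e=(i,\text{ time of }q_0).$$
The sets $U_e$ are disjoint, and $d(p'(s_e),a_e)\le2.4r$.

Draw an arc from $e$ to $f$ if $s_e\in U_f$. Each $e$ has at most one outgoing arc, and the time of $q_0$ strictly decreases along arcs. The arcs thus form a forest. Choose a set containing at least half of the bare encounters and spanning no arc.

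For each chosen $e$, redraw all of $U_e$ at $p'(s_e)$ and make $s_e$ the parent of $q_1$. None of these operations moves $s_e$ or $q_\ell$. Every edge whose child lies in $U_e$ now has length zero. Since $Q_e$ has no fork, the only edge from a parent in $U_e$ to a child outside it is $q_{\ell-1}q_\ell$. Its new length is at most $2.4r+3.4r=5.8r$. Each chosen encounter therefore saves more than $2r$.

A redrawn vertex is within $(1.4+11.7+2.4)r<16r$ of its true position. We have built a $16r$-drawing and saved at least $rn_r$ in total. This proves (4). ∎

## 4. Tokens and the local scale

Sections 4–7 prove the following statement.

**Proposition 5.** Let $k\ge2$, let $y$ be a fractional trajectory, and put $M=\operatorname{mov}(y)$. In polynomial time one can compute a fractional trajectory $z$ and at most $4k^2$ *exceptional* times such that:

1. The sum of $\|z_t-z_{t-1}\|$ over non-exceptional $t\ge1$ is $O(M)$.
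2. Fix $t$. If a random configuration $A$ has $\Pr[A(u)=0]=(1-z_t(u))^+$ for all $u$, then $\mathbb E\,d(v,A)=O(c(v,y_t))$ for all $v$.

Write $c_t(v)=c(v,y_t)$. Optimal transport plans between consecutive $y_t$ form a flow in a layered network. Decompose this flow into paths, and split paths until each has weight at most $0.1$. We obtain polynomially many *tokens* $x$, with weights $w_x$ and positions $x_t$. They induce $y_t$ at time $t$, and their total weighted movement is $M$.

For a threshold $m\in(1.2,1.4)$, define the *local scale*
$$R_t(v)=\min\{\rho\ge0:\ y_t(B(v,\rho))\ge m\}.$$
It is 1-Lipschitz in $v$. The ball $B(v,R_t(v))$ has mass greater than $1.2$. Every ball around $v$ of smaller radius has mass less than $1.4$.

A token $x$ *changes scale* between times $s<t$ if the larger of $R_s(x_s)$ and $R_t(x_t)$ exceeds 64 times the smaller. Set
$$\Delta_x(s,t)=d(x_s,x_t)+\max\{R_s(x_s),R_t(x_t)\}\cdot\mathbf 1[x\text{ changes scale between }s\text{ and }t].$$

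**Lemma 6.** One can find $m$ in polynomial time such that $\sum w_x\Delta_x(s,t)=O(M)$ for every family of triples $(x,s,t)$ in which each token's intervals $(s,t]$ are disjoint.

*Proof.* Fix a token $x$ and a power of two $r$. A *drop* is an interval $(s,t]$ with $R_s(x_s)>32r$ and $R_t(x_t)\le r$. Let $N_{x,r}(m)$ be the largest number of disjoint drops. Put
$$\alpha(t)=y_t(B(x_t,r)),\qquad\beta(t)=y_t(B(x_t,32r)).$$
A drop means that $\beta(s)<m\le\alpha(t)$.

Let $\bar\alpha,\bar\beta$ be these functions clipped to $[1.2,1.4]$. Set $f(0)=\bar\beta(0)$, and let $f(t)$ be the point of $[\bar\alpha(t),\bar\beta(t)]$ nearest to $f(t-1)$. During each drop, $f$ crosses $m$ upwards. Hence $\int_{1.2}^{1.4}N_{x,r}(m)\,dm$ is at most the total increase of $f$.

Split time into maximal runs on which $f$ is nondecreasing. At the start $s$ of a run, $f(s)=\bar\beta(s)$. If the run gains $g>0$, then $f(t)=\bar\alpha(t)$ at its last strict increase $t$. Consequently
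$$g\le0.2,\qquad\beta(s)<1.4,\qquad\alpha(t)-\beta(s)\ge g.$$

Now sample each token $x'$ independently with probability $1-e^{-w_{x'}}$. The interval $(s,t]$ is an encounter of $x$ at scale $r$ among the sampled tokens if three independent events occur:

- $x$ is sampled.
- No other token lying in $B(x_s,32r)$ at time $s$ is sampled.
- Some token lying outside that ball at time $s$, and inside $B(x_t,r)$ at time $t$, is sampled.

This has probability at least $(1-e^{-w_x})e^{-1.4}(1-e^{-g})\ge w_xg/5$. The sampled tokens travel at most $M$ in expectation. Taking expectations in Lemma 4 gives
$$\int_{1.2}^{1.4}\sum_{x,r}w_x\,r\,N_{x,r}(m)\,dm\le70M.$$
Reversing time gives the same bound for *rises*, the mirror images of drops. So for a set of $m$ of positive measure, the two sums together are at most $700M$.

A change of scale with larger value $R$ is a drop or a rise for the power of two $r$ with $32r<R\le64r$. For such $m$, every family in the lemma therefore has sum at most $M+64\cdot700M$.

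Finally, the functions $R_t$ change only when $m$ passes the mass of a ball, so there are polynomially many candidates. For each candidate, compute the largest sum by weighted interval scheduling on each token, and keep the best candidate. ∎

Fix this $m$. We next build two kinds of objects, cells and guards. An object born at time $s$ and dying at time $t$ is *live* at times $s,\dots,t-1$. It is *immortal* if it is live at time $T$, and *mortal* otherwise.

## 5. Cells

Cells collect mass that is already close to forming one isolated server.

Let $\varepsilon=10^{-6}$. Call $v$ *sharp* at time $t$ if $c_t(v)<\varepsilon R_t(v)/10$. By (1), the ball $B(v,\varepsilon R_t(v))$ then has mass greater than $0.9$.

A cell born at time $s$ at a sharp point $a$ has:

- *scale* $\sigma=R_s(a)>0$;
- *kernel* $B(a,2\varepsilon\sigma)$ and *territory* $B(a,\sigma/500)$, both fixed for its life;
- *witnesses*, initially the tokens in $B(a,\varepsilon\sigma)$.

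At each time $t=0,1,\dots,T$ do the following.

1. A cell born at time $s<t$ discards each witness $x$ that has $d(x_s,x_t)>\varepsilon\sigma$ or changes scale between $s$ and $t$.
2. A cell dies if its remaining witnesses weigh less than $0.8$.
3. While some sharp $v$ has $B(v,\varepsilon R_t(v))$ disjoint from all live kernels, create a cell at $v$.

**Lemma 7.** The following hold at every time $t$.

(a) The kernel of a live cell has mass at least $0.8$, and its territory has mass less than $1.4$. Every $u$ in the territory satisfies $\sigma/125\le R_t(u)\le101\sigma$.

(b) Live cells have disjoint territories.

(c) Every sharp $v$ has a live cell with $d(v,a)\le\sigma/2000$.

*Proof.* (a) A remaining witness $x$ lies in the kernel, and
$$(1-\varepsilon)\sigma/64\le R_t(x_t)\le64(1+\varepsilon)\sigma.$$
The Lipschitz property gives $\sigma/100\le R_t(a)\le100\sigma$. All three claims follow.

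(b) Take two live cells $(a,\sigma)$ and $(a',\sigma')$, the second created later, and let $S=\max\{\sigma,\sigma'\}$. When the second was created, $B(a',\varepsilon\sigma')$ and the first kernel were disjoint and had total mass above $1.4$. Both lie within $d(a,a')+2\varepsilon S$ of each of $a$ and $a'$. Hence $d(a,a')+2\varepsilon S\ge S/100$, so $d(a,a')>2S/500$.

(c) By step 3, some live cell satisfies
$$d(v,a)\le\varepsilon R_t(v)+2\varepsilon\sigma\le\varepsilon\,d(v,a)+102\varepsilon\sigma.$$
Thus $d(v,a)\le103\varepsilon\sigma\le\sigma/2000$. ∎

**Members.** At its birth, the *members* of a cell are the tokens within $1.5\sigma/1000$ of $a$. Afterwards, a token joins when it is within $\sigma/1000$ of $a$ and leaves when it is outside the territory. Call these later joins and departures *crossings*. All members also leave when the cell dies.

By Lemma 7, a token is a member of at most one cell, and the members of a cell have total weight $\mu\in[0.8,1.4)$. The cell's *hole* is $h=(1-\mu)^+$.

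**Center.** For $u$ in the territory, put $D_t(u)=\sum_{\text{members }x}w_x\,d(x_t,u)$. At birth, the *center* $o_t$ minimizes $D_t$ over the territory. Afterwards it minimizes $D_t(u)+d(u,o_{t-1})/10$ there. In both cases,
$$D_t(o_t)\le D_t(u)+d(u,o_t)/10\quad\text{for every }u\text{ in the territory}.\tag{5}$$

**Lemma 8.** For a sharp $v$, the cell in Lemma 7(c) satisfies $h\sigma\le2000\,c_t(v)$ and $d(v,o_t)\le100\,c_t(v)$.

*Proof.* All tokens in $B(v,\sigma/2000)$ are members, so (1) gives the first bound.

Let $\ell=d(v,o_t)\le\sigma/250$ and suppose $\ell>0$. All tokens in $B(v,\ell/10)$ are members. If they weighed at least $0.9$, the other members would weigh less than $0.5$, and
$$D_t(o_t)-D_t(v)\ge0.9\cdot0.8\ell-0.5\ell>\ell/10.$$
This contradicts (5). So they weigh less than $0.9$, and (1) gives $c_t(v)\ge\ell/100$. ∎

**Lemma 9.** Each of the following is $O(M)$:

(a) the sum of $\sigma$ over mortal cells;

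(b) the sum of $w_x\sigma$ over crossings;

(c) the total distance travelled by centers.

*Proof.* (a) A cell that dies has discarded witnesses of weight more than $0.1$. A witness discarded at time $t$ has $\Delta_x(s,t)\ge\varepsilon\sigma$, and it lay in the live kernel at times $s,\dots,t-1$. By Lemma 7(b), each token's intervals $(s,t]$ are disjoint. Apply Lemma 6.

(b) For each cell define $\varphi(u)=\min\{d(u,a),\sigma/500\}$. Between a crossing of $x$ and its previous crossing of that cell, or the cell's birth, $\varphi(x_t)$ changes by at least $\sigma/2000$.

Consider one step of $x$ and the cells live at both ends of the step. Only those whose territory contains $x_{t-1}$ or $x_t$ see any change in $\varphi$. There are at most two such cells, and each change is at most $d(x_{t-1},x_t)$. The sum is therefore at most $4000M$.

(c) Put $\Gamma_t=D_t(o_t)-\min D_t\ge0$, which is zero at birth. Let $\eta_t$ be the maximum of $|D_t-D_{t-1}|$ on the territory. The choice of $o_t$ gives
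$$\Gamma_t\le\Gamma_{t-1}+2\eta_t-d(o_{t-1},o_t)/10.$$
So the center travels at most $20\sum_t\eta_t$. Now $\eta_t$ is at most the weighted movement of the continuing members, plus $\sigma/250$ times the weight that crosses at time $t$. Sum over cells and use (b). ∎

## 6. Guards: the one-hole components

Rounding may leave the center of a cell empty. Guards ensure that a server is then certain to be nearby. We construct them after the cells have been computed for all times.

Call $a$ a *local minimum* at time $s$ if $R_s(u)\ge R_s(a)/2$ for all $u\in B(a,R_s(a))$. A local minimum with $\rho=R_s(a)>0$ *proposes* a guard of scale $\rho$. Its *witnesses* are any set of tokens in $B(a,\rho)$ with total weight in $[1.2,1.3]$. Each witness satisfies
$$\rho/2\le R_s(x_s)\le2\rho.\tag{6}$$

The guard has two *parts*, chosen at birth.

- If its witnesses include members of at least two cells, its parts are two of those cells.
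- Otherwise, one part is the *pool*, consisting of its remaining witnesses that are members of no cell. The other part is the unique cell containing a witness. If there is no such cell, the other part is empty.

A cell part is located at the cell's current center, and its mass is the weight of all its current members. A pool is located at $a$, and its mass is its weight. An empty part is located at $a$ and has mass zero.

At each time $t=0,1,\dots,T$ do the following.

1. If an immortal cell is born at time $t$, all existing guards die.
2. A surviving guard born at time $s<t$ discards each witness $x$ that has $d(x_s,x_t)>\rho$, changes scale between $s$ and $t$, or joins or leaves a cell at time $t$ for any reason.
3. A guard dies if its remaining witnesses weigh less than $1$, or if a cell that is one of its parts dies. Call guards that die in this step *regular*.
4. Go through the proposals in any order. Create the proposed guard unless it shares a remaining witness or a cell part with a live guard.

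A remaining witness of a live guard satisfies
$$x_t\in B(a,2\rho),\qquad R_t(x_t)\ge\rho/128.\tag{7}$$
If a cell of scale $\sigma$ is one of the parts, then (6) and Lemma 7(a) give
$$\sigma\le250\rho,\qquad\rho\le202\sigma.\tag{8}$$
That cell's territory has diameter at most $\rho$ and meets $B(a,\rho)$. So the territory, and the locations of both parts, lie in $B(a,2\rho)$.

**Swapping the hole.** Let $\mu_1,\mu_2$ be the masses of the parts of a live guard. Then $\mu_1+\mu_2\ge1$: either both parts are cells, or every remaining witness belongs to a part. Put $h_i=(1-\mu_i)^+$.

One part is designated *full* and the other the *donor*. At birth, the full part is one with the smaller hole. The roles are swapped whenever $h_{\rm full}>2h_{\rm donor}$. Thus, after the update at each time,
$$h_{\rm full}\le2h_{\rm donor}.\tag{9}$$

**Lemma 10.** Each of the following is $O(M)$:

(a) the sum of $w_x\rho$ over discards by guards;

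(b) the sum of $\rho$ over regular guards;

(c) the sum over guards of $\rho$ times the total variation of $h_1$ and $h_2$ during the guard's life;

(d) the sum of $\rho(h_1+h_2)$ over swaps.

*Proof.* (a) A discard caused by distance or by a change of scale has $\Delta_x(s,t)\ge\rho/2$. A token is a remaining witness of at most one live guard, so Lemma 6 bounds these discards.

In any other discard, $x$ joins or leaves a cell of some scale $\sigma$ at time $t$, while (7) holds at both $t-1$ and $t$. At one of these times $x$ is a member of that cell, so Lemma 7(a) gives $\rho/128\le101\sigma$. If the event is a crossing, Lemma 9(b) pays for it. Otherwise it comes from the birth or death of the cell, which is mortal because of step 1. Such a birth or death affects weight less than $1.4$, so Lemma 9(a) pays for it.

(b) A regular guard has either discarded weight more than $0.2$ or lost a cell part. In the first case use (a). In the second use (8) and Lemma 9(a), noting that a cell is a part of at most one live guard.

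(c) During the guard's life, a cell part changes mass only by crossings, and a pool only by discards. Use (8), Lemma 9(b) and part (a).

(d) Just after birth or a swap, $h_{\rm full}-h_{\rm donor}\le0$. When the next swap is triggered, this difference exceeds $(h_1+h_2)/3$. So the sum in (d) is at most three times the sum in (c). ∎

## 7. Proof of Proposition 5

Define $z_t$ in two stages. First place each token $x$ at
$$\hat x_t=\begin{cases}\text{the center of its cell}&\text{if it is a member of a cell},\\ \text{the location of its pool}&\text{if it is in the pool of a live guard},\\ x_t&\text{otherwise.}\end{cases}$$
Then, in each live guard, transfer mass $h_{\rm full}$ from the donor to the full part. The donor has enough mass because $\mu_1+\mu_2\ge1$, and different guards use disjoint parts. So $z_t$ is a fractional configuration. The whole construction takes polynomial time.

The location of every full part has $z_t$-mass at least $1$. By (9), every live cell satisfies
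$$z_t(o_t)\ge1-3h.\tag{10}$$

### Service cost

We first show:
$$\text{for all }v,t\text{ there is }u\text{ with }z_t(u)\ge1\text{ and }d(v,u)=O(R_t(v)).\tag{11}$$

Start at $v$. While the current point $u$ is not a local minimum, move to a point of $B(u,R_t(u))$ whose local scale is less than half as large. This ends at a local minimum $a$ with $d(v,a)\le2R_t(v)$ and $\rho=R_t(a)\le R_t(v)$.

If $\rho=0$, then $y_t(a)>1$. By Lemma 7(a) and (7), the tokens at $a$ belong to no cell or pool. Hence $z_t(a)>1$.

If $\rho>0$ and the guard proposed at $a$ was created, its full part proves (11).

Otherwise the proposal was blocked by a live guard $(a',\rho')$. A shared witness gives $\rho'\le256\rho$, by (6) and (7). A shared cell gives $\rho'\le202\cdot250\rho$, by (8). In both cases $B(a,2\rho)$ meets $B(a',2\rho')$. The full part of the blocking guard is therefore within $O(\rho)$ of $a$. This proves (11).

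Now let $A$ be as in the proposition. By (11), $d(v,A)=O(R_t(v))$ with probability one. If $v$ is not sharp, this is $O(c_t(v))$. If $v$ is sharp, take the cell from Lemma 7(c). Then $R_t(v)\le101\sigma$, and (10) and Lemma 8 give
$$\mathbb E\,d(v,A)\le d(v,o_t)+3h\cdot O(\sigma)=O(c_t(v)).$$

### Movement

At most $2k$ cells and at most $k$ guards are live at any time. So there are at most $2k$ immortal cells. A guard that is not regular is immortal or dies at the birth of an immortal cell, so there are at most $k(2k+1)$ such guards.

Declare the birth times of immortal cells and of non-regular guards exceptional. There are at most $2k^2+3k\le4k^2$ of them. At any other time, only mortal cells and regular guards are born or die. We sum over these other times.

*Token placements.* Call a token's cell or pool its *host*. If the host does not change, $\hat x_t$ moves with a center or stays fixed. If the token has no host at either time, $\hat x_t$ moves with $x_t$. These steps cost $O(M)$ in total, by Lemma 9(c) and because the members of a cell weigh less than $1.4$.

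In every other step, $\hat x_t$ moves by at most $d(x_{t-1},x_t)$ plus a constant times the scales of the hosts it leaves and enters. A token enters or leaves a cell only by a crossing or at the cell's birth or death. It enters a pool only at the guard's birth, and leaves it only by a discard or at the guard's death. Each birth or death involves weight less than $1.4$. Lemmas 9(a,b) and 10(a,b) bound the total by $O(M)$.

*Transfers.* A guard contributes the signed measure
$$\theta_t=h_{\rm full}\,(\mathbf 1_{\text{full location}}-\mathbf 1_{\text{donor location}}).$$
The two locations are within $4\rho$ of each other, so a birth or death costs at most $4\rho$. During the guard's life, $\|\theta_t-\theta_{t-1}\|$ is at most the sum of:

- $4\rho$ times the absolute changes in $h_1$ and $h_2$;
- the distances moved by the centers of its cell parts;
- $4\rho(h_1+h_2)$, if a swap occurs.

Lemmas 9(c) and 10(b–d) bound the total by $O(M)$. The triangle inequality for $\|\cdot\|$ completes the proof. ∎

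## 8. Proof of Theorem 3

We use two standard facts [12]. A bounded network-flow polytope with integer lower and upper capacities has integral vertices. A rational point of an explicitly given rational polytope can be written as a convex combination of vertices in polynomial time.

**Flow rounding.** Given a fractional trajectory $z$, build a layered network with nodes $(v,t)$ and all arcs between consecutive layers. Require total flow $k$, and require the flow through $(v,t)$ to lie between $\lfloor z_t(v)\rfloor$ and $\lceil z_t(v)\rceil$. Optimal transport plans for $z$ form a feasible flow.

Decompose this flow into integral flows. We obtain an explicit distribution over trajectories $A$ with $\mathbb E\operatorname{mov}(A)\le\operatorname{mov}(z)$. Each $A_t(v)$ has mean $z_t(v)$ and equals its floor or ceiling. Hence
$$\Pr[A_t(v)=0]=(1-z_t(v))^+.$$

If $k=1$, apply this with $z=y$. Then $\mathbb E\,d(v,A_t)=c(v,y_t)$, as required.

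**Avoiding exceptional times.** Let $k\ge2$ and $P=8k^2$. Form a long trajectory by running $y$ forwards and then backwards, $P$ times. Its movement is $2P\operatorname{mov}(y)$. Apply Proposition 5 to it.

At least $P/2$ of the forward passes contain no step ending at an exceptional time. On these passes, $z$ moves $O(P\operatorname{mov}(y))$ in total. So on the forward pass where $z$ moves least, it moves $O(\operatorname{mov}(y))$.

Apply flow rounding to that pass. Part 2 of Proposition 5 holds at every time, so both inequalities of Theorem 3 follow.

**The initial configuration.** Suppose $y_0$ is integral. If $\operatorname{mov}(y)=0$, output $y$.

Otherwise, for each server, attach a new leaf to its initial position by an edge of length $\operatorname{mov}(y)/k$. Prepend to $y$ the configuration occupying these $k$ leaves. This doubles the movement.

Round the extended trajectory. Each leaf has gathering cost zero at the new initial time, so the rounded trajectory starts on exactly these leaves with probability one. Map each leaf back to its base point, which increases no distance. The trajectory becomes $y_0,A_0,A_1,\dots,A_T$. Deleting $A_0$ does not increase the movement, and $d(v,y_0)=c(v,y_0)$. The result is the required trajectory. ∎

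## 9. What remains open

The constant $C$ is very large, and we have not tried to optimize it. The rounding also needs the whole fractional trajectory in advance. It therefore does not settle the question of [8] for arbitrary Markov chains, where a good trajectory must react to the requests.

## References

1. S. Chawla and D. Christou. Stochastic weighted caching with per-request predictions. arXiv:2610.16045, 2026.
2. S. Dehghani, S. Ehsani, M. Hajiaghayi, V. Liaghat and S. Seddighin. Stochastic k-server: How should Uber work? ICALP 2017.
3. S. Deng, J. Li and Y. Rabani. Approximation algorithms for clustering with dynamic points. arXiv:2006.14403.
4. R. Cogill and S. Lall. On decentralized policies for the stochastic k-server problem. 2006.
5. The competitive ratio of stochastic k-server. arXiv:2612.11992, 2026.
6. C. Coester, Y. Huang and M. Mitzenmacher. Competitive online clustering with movement cost. arXiv:2610.22824, 2026.
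7. D. Fotakis, L. Kavouras, P. Kostopanagiotis, P. Lazos, S. Skoulakis and N. Zarifis. Reallocating multiple facilities on the line. arXiv:1905.12379.
8. Markov metrical task systems. arXiv:2611.37867, 2026.
9. A. Fiat, R. Karp, M. Luby, L. McGeoch, D. Sleator and N. Young. Competitive paging algorithms. J. Algorithms, 1991.
10. M. Charikar, S. Guha, É. Tardos and D. Shmoys. A constant-factor approximation algorithm for the k-median problem. STOC 1999.
11. M. Charikar and S. Li. A dependent LP-rounding approach for the k-median problem. ICALP 2012.
12. M. Grötschel, L. Lovász and A. Schrijver. *Geometric Algorithms and Combinatorial Optimization.* Springer, 1988.
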